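\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=25mm, vmargin=20mm]{geometry}
\usepackage[colorlinks]{hyperref}

\title{Hamilton decompositions of one-ended abelian Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\defbold}{\textbf}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\begin{abstract}
We show that every connected, one-ended Cayley graph of an abelian group of finite even degree decomposes into spanning double rays.  This is the one-ended analogue of Alspach's conjecture.  It was proved by Erde, Lehner and Pitz under the assumption that no generator has finite order.  Removing that assumption requires a bound on linear arboricity: we prove that a Cayley graph of degree $2k$ on a finite abelian group is a union of $k+2$ linear forests, and of $k+1$ linear forests if it is bipartite.
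\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be an abelian group and let $S \subseteq \Gamma \sm \{0\}$ be finite, with $S = -S$.  The \defbold{Cayley graph} $\Cay(\Gamma,S)$ is the simple graph with vertex set $\Gamma$ in which $x$ is adjacent to $x+s$ for all $s \in S$.  A \defbold{double ray} is an infinite connected $2$-regular graph.  A \defbold{Hamilton decomposition} of a graph is a partition of its edges into connected $2$-regular spanning subgraphs; these are Hamilton cycles if the graph is finite and spanning double rays if it is infinite.  A locally finite graph with such a decomposition is regular of even degree.

B. Alspach \cite{Als} asked in 1984 whether every connected Cayley graph of even degree on a finite abelian group has a Hamilton decomposition.  The affirmative answer, now known as Alspach's conjecture, has been established for instance in degree $4$ \cite{BFM} and under minimality conditions on the generating set \cite{Liu96}, \cite{Liu03}.  For infinite groups, C. Nash-Williams \cite{NW} proved that connected Cayley graphs of finitely generated abelian groups have spanning double rays.  The decomposition problem was taken up by D. Bryant, S. Herke, B. Maenhaut and B. Webb \cite{BHMW}, who deduced the case of infinite degree from work of D. Witte \cite{Wit}.  In finite degree the graph has two ends if $\Gamma$ has torsion-free rank $1$, and one end if the rank is at least $2$.  With two ends there is a parity obstruction; see \cite{BHMW} and \cite{EL}.  With one end, J. Erde, F. Lehner and M. Pitz \cite{ELP} obtained a Hamilton decomposition whenever every element of $S$ has infinite order, leaving open the case in which $S$ contains torsion.

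Our main result settles the one-ended problem.  Generators of any order are allowed, including involutions.

\begin{thm}[See \S\ref{sec:bridges}]\label{thm:main}
Let $\Gamma$ be an abelian group of torsion-free rank at least $2$, and let $S = -S$ be a finite generating set of $\Gamma$ such that $0 \notin S$ and $|S|$ is even.  Then $\Cay(\Gamma,S)$ has a Hamilton decomposition.
\end{thm}

Torsion brings a finite problem with it.  A \defbold{linear forest} is a disjoint union of paths, and the \defbold{linear arboricity} $\la(F)$ of a finite graph $F$ is the least number of linear forests needed to partition its edges.  If $F$ is a finite abelian Cayley graph of degree $2k$, then a Hamilton decomposition of the Cartesian product of $F$ with the square grid restricts to a partition of $F$ into $k+2$ linear forests.  So any proof of Theorem~\ref{thm:main} has to establish the first assertion of the next theorem.

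\begin{thm}[See \S\ref{sec:split}]\label{thm:la}
Let $F$ be a Cayley graph of degree $2k > 0$ on a finite abelian group.  Then $\la(F) \le k+2$.  If $F$ is bipartite, then $\la(F) = k+1$.
\end{thm}

The linear arboricity conjecture of J. Akiyama, G. Exoo and F. Harary \cite{AEH} predicts that $\la(F) = k+1$ for every finite $2k$-regular graph.  It was proved asymptotically by N. Alon \cite{Alon}, and a recent preprint \cite{LAC} proves it for all sufficiently large degrees.  Theorem~\ref{thm:la} holds in every degree, and its proof does not use these results.

The bound alone is not enough for our purposes.  If every copy of $F$ is partitioned in the same way, then different paths of the same forest have no reason to end up on the same double ray.  We therefore prove a more flexible statement, Theorem~\ref{thm:split}, which supplies enough partitions to join all such paths by local changes.  The passage from there to a Hamilton decomposition follows the strategy of \cite{ELP}: close off finitely many double rays into cycles, merge the cycles by switching colours on squares, and pass to a limit.

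\subsection*{Open questions}

We do not know if the extra forest in Theorem~\ref{thm:la} can be saved in all degrees.

\begin{qu}
Is $\la(F) = k+1$ for every Cayley graph $F$ of degree $2k>0$ on a finite abelian group?
\end{qu}

In odd degree the natural statement involves a perfect matching.  Theorem~\ref{thm:main} answers the following question whenever $S$ remains a generating set after the removal of some involution.

\begin{qu}
Does every connected one-ended abelian Cayley graph of degree $2k+1$ decompose into $k$ spanning double rays and a perfect matching?
\end{qu}

\subsection*{Structure of the article}
In \S\ref{sec:prelim} we define the flexibility conditions and quote two known theorems.  We treat finite bipartite Cayley graphs in \S\ref{sec:bipartite} and general finite ones in \S\ref{sec:split}.  In \S\ref{sec:sheets} we give a criterion for a one-ended Cayley graph to have a Hamilton decomposition, and in \S\ref{sec:bridges} we verify it.

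\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All groups are abelian and written additively, and $T$ always denotes a finite group.  An \defbold{even set} is a subset $X = -X$ of $T \sm \{0\}$ of even cardinality.  An \defbold{$s$-edge} is an edge $\{x,x+s\}$.  A path may consist of a single vertex, which then counts as both of its ends.  A vertex of degree $2$ in a linear forest is called \defbold{interior}.  A \defbold{$2$-factorization} is an edge colouring in which every colour class is a $2$-regular spanning subgraph.

\subsection{Colourings and chains}

Let $X \subseteq T$ be an even set of size $2k$.  A \defbold{colouring} of $X$ is a partition of the edges of $\Cay(T,X)$ into $k+1$ labelled spanning linear forests.  The components of the forest of colour $i$ are the \defbold{$i$-paths}.  By counting degrees, every vertex occurs exactly twice as an end of a monochromatic path.  Regarding the paths as the edges of a $2$-regular multigraph, we can therefore designate one end of each path as its \defbold{head} and the other as its \defbold{tail}, so that every vertex is the head of exactly one path and the tail of exactly one path.  Such a choice is an \defbold{orientation}; its \defbold{reverse} exchanges heads and tails.

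\begin{defn}\label{def:chain}
A \defbold{chain} for $X$ is a finite nonempty sequence $c_1,\dots,c_m$ of colourings of $X$ with the same set of colours.  For each colour $i$, consider the pairs $(t,P)$ where $P$ is an $i$-path of $c_t$, and the equivalence relation on them generated by the following:
\begin{enumerate}[(a)]
\item $(t,P) \sim (t,P')$ if an end of $P$ is adjacent in $\Cay(T,X)$ to a vertex of $P'$;
\item $(t,P) \sim (t+1,P')$ if $P = P'$ or if $P$ and $P'$ have a common edge.
\end{enumerate}
The chain is \defbold{connected in colour $i$} if any two pairs whose paths lie in the same coset of $\grp{X}$ are equivalent.  It is \defbold{connected} if this holds in every colour.
\end{defn}

\begin{defn}
An even set $X$ is \defbold{supple} if for all $x,y \in \grp{X}$, some connected chain for $X$ contains a colouring in which $x$ and $y$ are ends of paths of the same colour, these paths being distinct unless $y-x \in X \cup \{0\}$.  It is \defbold{strongly supple} if for all $x,y \in \grp{X}$, some connected chain contains a colouring with an orientation in which $x$ and $y$ are tails of paths of the same colour.
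\end{defn}

A strongly supple set is supple, and the empty set is strongly supple.  Neither property depends on the ambient group, since a chain can be restricted to $\grp{X}$, or extended by placing a translate of it on each coset.  If $X$ is strongly supple, the defining condition in fact holds for all $x,y \in T$: when $x$ and $y$ lie in different cosets of $\grp{X}$, we choose the translates so that $x$ corresponds to $y$.

\begin{lem}\label{lem:many}
Suppose that some connected chain for $X \subseteq T$ contains a colouring in which one colour has fewer than $|T|/2$ edges.  Then $X$ is strongly supple.
\end{lem}

\begin{proof}
In any orientation, the set $V$ of tails of that colour has more than $|T|/2$ elements.  Hence $V$ meets $V+y-x$, and a translate of the chain has the required property.
\end{proof}

\subsection{Lifting}\label{sec:lift}

We use a version of the zigzag construction familiar from decompositions of Cartesian products (compare \cite{AS}, \cite{Stong}).  Let $H \le T$ have prime index $p$, let $X \subseteq H$ be an even set, and let $g_1,\dots,g_{p-1}$ belong to a single nontrivial coset of $H$.  Write $\sigma_j = g_1+\dots+g_j$, with $\sigma_0 = 0$.  Given an oriented colouring of $X$ on $H$, translate it by $\sigma_j$ to the coset $H+\sigma_j$, for $0 \le j < p$.  For $x \in H$ and $0 \le j < p-1$, give the edge $\{x+\sigma_j,x+\sigma_{j+1}\}$ the colour of the path with head $x$ if $j$ is even, and of the path with tail $x$ if $j$ is odd.

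We call the result the \defbold{lift} along $g_1,\dots,g_{p-1}$.  The $p$ copies of a path $P$ are joined into a single path, one end of which is the tail of $P$.  If $p=2$, the other end is the translate of that tail by $g_1$.  By translating, we can start a lift at any coset of $H$.  If $p$ is odd and every $g_j$ equals $s$, we speak of lifting \defbold{along $s$}; the $s$-edges that are not used form a perfect matching between two cosets of $H$, the \defbold{residual matching}.  To lift a chain, we replace each term by two consecutive terms, namely its lifts with respect to some orientation and to the reverse of that orientation.

\begin{lem}\label{lem:lift}
Let $X^+ \subseteq T$ be an even set containing $X$ and $g_1,\dots,g_{p-1}$.  Suppose that in a chain for $X^+$, some of the colours run through the lift of a connected chain for $X$, possibly with terms repeated consecutively.  Then the chain is connected in those colours.
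\end{lem}

\begin{proof}
Fix one of the colours.  Relation (b) is inherited by lifted paths, whatever the orientations.  So is relation (a), since each end of a path is its tail in one of the two orientations.  Thus for $h \in H$, all lifts of paths in $h+\grp{X}$ belong to a single equivalence class $[h]$.

The coset $h+\grp{X}$ contains an end of a lifted path.  So if $g \in X^+ \cap (H+\sigma_j)$, then (a) gives $[h] = [h+g-\sigma_j]$.  Let $N$ be the subgroup generated by $X$ and all these elements $g-\sigma_j$.  Modulo $N$, every $g_j$ is congruent to $g_1$, so every element of $X^+$ is congruent to a multiple of $g_1$; moreover $-g_1 \equiv (p-1)g_1$.  Hence $N$ has index at most $p$ in $\grp{X^+}$, so $N = H \cap \grp{X^+}$.  The conclusion follows.
\end{proof}

When several sets of colours each have a sequence to run through, on disjoint sets of edges, we let them do so one after another while the other colours stay constant.

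\subsection{Two known theorems}

A generating set is \defbold{minimal} if no proper subset of it generates the same group.

\begin{thm}[J. Liu \cite{Liu96}]\label{thm:Liu}
If $B$ is a minimal generating set of an abelian group $T$ of odd order, then $\Cay(T,B \cup -B)$ has a Hamilton decomposition.
\end{thm}

The \defbold{fractional width} $w^*(\mc{F})$ of a finite hypergraph $\mc{F}$ is the minimum of $\sum_{F \in \mc{F}} f(F)$ over all $f \ge 0$ such that $\sum_{F \in \mc{F}} f(F)|E \cap F| \ge 1$ for every $E \in \mc{F}$.

\begin{thm}[R. Aharoni, E. Berger and R. Meshulam \cite{ABM}]\label{thm:ABM}
Let $\mc{F}_1,\dots,\mc{F}_m$ be finite hypergraphs such that $w^*(\bigcup_{j \in J}\mc{F}_j) > |J|-1$ for every nonempty $J \subseteq \{1,\dots,m\}$.  Then there are pairwise disjoint sets $F_j \in \mc{F}_j$ for $1 \le j \le m$.
\end{thm}

Given nonnegative weights on the edges of a graph or hypergraph, the \defbold{load} of a point is the total weight of the edges containing it.

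\begin{cor}\label{cor:ABM}
Let $\mc{F}_1,\dots,\mc{F}_m$ be finite hypergraphs, no two of which share an edge.  Suppose that their union is weighted so that each $\mc{F}_j$ has total weight at least $1$, and the loads of the points of any edge sum to at most $1$.  Then one can choose pairwise disjoint sets $F_j \in \mc{F}_j$, avoiding any given set of edges of total weight less than $1$.
\end{cor}

\begin{proof}
Write $\omega$ for the weights.  Let $\mc{F}$ be $\bigcup_{j \in J}\mc{F}_j$ with the given edges removed, and let $f$ be as in the definition of $w^*(\mc{F})$.  Then
\[
|J|-1 < \sum_{E \in \mc{F}}\omega(E) \le \sum_{F \in \mc{F}} f(F)\sum_{E \in \mc{F}}\omega(E)|E \cap F| \le \sum_{F \in \mc{F}} f(F),
\]
so Theorem~\ref{thm:ABM} applies.
\end{proof}

\section{Bipartite Cayley graphs}\label{sec:bipartite}

In this section we show that an even set with a bipartite Cayley graph is strongly supple.  The main step is to find a $2$-factorization with few cycles.  We then remove one edge from each cycle to form the extra colour.

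\subsection{Distributing residues}

Let $\ell$ be an odd prime.  In the next lemma, two parallel edges count as a cycle of even length.

\begin{lem}\label{lem:orient}
Let $M$ be a finite loopless multigraph in which every component contains a cycle of even length, and let one residue modulo $\ell$ be forbidden at each vertex.  Then $M$ can be oriented so that no in-degree has the forbidden residue.
\end{lem}

\begin{proof}
Assume $M$ is connected, with an even cycle $C$.  For each vertex outside $C$, reserve an edge to a vertex closer to $C$, and orient all other edges not belonging to $C$ arbitrarily.  Treating the vertices outside $C$ in order of decreasing distance from $C$, orient each reserved edge so as to satisfy its vertex.

Each vertex of $C$ now forbids at most one of the values $0,1,2$ for its in-degree along $C$.  If every vertex forbids $1$, orient the edges of $C$ alternately.  Otherwise some vertex $w$ permits two consecutive values, so we can orient one edge of $C$ at $w$ in such a way that $w$ is satisfied whatever happens to the other.  Continue around $C$, orienting each edge to satisfy the vertex that it shares with the previous edge.
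\end{proof}

\begin{lem}\label{lem:distribute}
Let $j \in \{2,3\}$ and let $v_1,\dots,v_j \in \bZ/\ell\bZ$ be distinct.  Suppose we are given $j$ partitions of a finite set $\Omega$, all of whose parts have size at least $5$, and a residue $b_P$ for each part $P$; parts from different partitions are regarded as distinct.  Then at each $x \in \Omega$ we can distribute $v_1,\dots,v_j$ bijectively among the $j$ parts containing $x$, so that the following holds for every part $P$.
\begin{enumerate}[(i)]
\item The sum of the values received by $P$ is not $b_P$.
\item The value $v_1$ is received by $P$ at least $\lfloor |P|/2 \rfloor -1$ times if $j=2$, and at least $\lfloor |P|/3 \rfloor$ times if $j=3$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $j=2$.  Regard the points of $\Omega$ as the edges of a bipartite multigraph on the parts.  A distribution is an orientation, with each edge pointing to the recipient of $v_1$, and (i) forbids one residue for each in-degree.  Start from an orientation in which the in-degree and out-degree of each vertex differ by at most $1$, and select one incoming edge at every vertex.  Each component of the selected subgraph has as many edges as vertices, so it contains a cycle, which is even.  Reorient the selected edges by Lemma~\ref{lem:orient} to obtain (i).  No in-degree drops by more than $1$, so (ii) holds.

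Suppose $j=3$.  By the integrality of network flows, we can allocate $v_1$ at each point so that every part $P$ receives it $\lfloor |P|/3 \rfloor$ or $\lceil |P|/3 \rceil$ times.  Regard each point as an edge joining the other two parts that contain it.  The resulting multigraph has minimum degree at least $3$, so every component contains an even cycle.  Now allocate $v_2$ and $v_3$ by Lemma~\ref{lem:orient}.
\end{proof}

\subsection{A factorization with few cycles}

\begin{prop}\label{prop:factor}
Let $\chi: T \to \bZ/2\bZ$ be a surjective homomorphism and let $O$ be the subgroup of elements of odd order.  If $O \neq 0$, let $p$ be the smallest prime divisor of $|O|$ and let $\psi: T \to \bZ/p\bZ$ be a surjective homomorphism.  Let $U \subseteq T$ be an even set on which $\chi$, and $\psi$ if defined, are nowhere zero.  Then $\Cay(T,U)$ has a $2$-factorization and nonnegative edge weights, such that every monochromatic cycle has weight at least $1$ and the following holds.
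\begin{enumerate}[(i)]
\item If $O=0$, every vertex has load at most $1/2$.
\item If $O \neq 0$, then for all $x \in T$ and $c \in \bZ/p\bZ$, the edges $\{x,y\}$ with $\psi(y-x) = c$ have total weight at most $1/(2p)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first build long paths by repeated doubling, then close them into cycles, and finally lengthen the cycles using the odd part of the group.

\emph{Step 1: Doubling.}
For $H \le T$, define an \defbold{$H$-system} to be an $H$-invariant partition of $\Cay(T,U \sm H)$ into $|U|/2$ labelled spanning linear forests, with the following properties.  Some colours are \defbold{unused}, meaning that they have no edges.  Every path of the other colours has odd length and meets each coset of $H$ at most once.  These paths are divided into $H$-invariant sets, called \defbold{blocks}, such that in each block every vertex of $T$ is an end of exactly one path.  A block may contain paths of several colours.  If there are $u$ unused colours and $b$ blocks, counting degrees gives
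\[
2u+b = |U \cap H|.
\]
There is a $T$-system, in which every colour is unused.

Suppose we have an $H$-system, where $\chi|_H \neq 0$ and the Sylow $2$-subgroup of $H$ is not cyclic.  Choose a homomorphism $\chi': H \to \bZ/2\bZ$ other than $0$ and $\chi|_H$.  Each element of $U \cap H$ lies in the kernel of $\chi'$ or of $\chi|_H+\chi'$.  Thus one of these kernels, say $H'$, contains at least half of $U \cap H$; note that $\chi|_{H'} \neq 0$.  By the displayed equation, we can allot to each $s \in (U \cap H) \sm H'$ either its own unused colour or its own pair of blocks.

Consider the paths allotted to $s$.  We can choose their heads and tails $H$-invariantly so that each vertex is the head of one and the tail of one.  For an unused colour there is nothing to choose.  Two blocks define two perfect matchings of $T/H$, and we orient the cycles of their union.

Fix a set $V \subseteq T$ consisting of one coset of $H'$ from each coset of $H$.  For $y \in V$, if $y$ is the head of the allotted path $P$, then $y+s$ is the head of $P+s$, and we give the edge $\{y,y+s\}$ the colour of $P$.  The new paths have odd length and meet each coset of $H'$ at most once.  Their ends are the former tails, so they form a single block.  As $s$ varies, every edge of $\Cay(T,(U \cap H) \sm H')$ is coloured exactly once.  We have thus obtained an $H'$-system.

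By repetition we reach an $H$-system in which $O \le H$, $\chi|_H \neq 0$, and the Sylow $2$-subgroup of $H$ is cyclic, say of order $q$.

\emph{Step 2: Closing the paths.}
The uncoloured edges are partitioned by the perfect matchings
\[
M_t = \{\{x,x+t\} \mid \chi(x) = 0\} \qquad (t \in U \cap H).
\]
If $U \cap H$ contains an involution, then $|H|=2$ and so $u=0$.  In all cases, then, we can assign a pair $M_t,M_{-t}$ to each unused colour and one of the remaining matchings to each block.  An edge of $M_t$ joins corresponding ends of two paths $P$ and $P+t$ of its block, and we give it their colour.

The result is a $2$-factorization invariant under $H \cap \ker\chi$.  Since $P$ has odd length, $\chi$ differs on its two ends.  The cycle containing $P$ therefore runs through $P,P+t,P+2t,\dots$ in turn, crossing every $t$-edge in the direction $+t$.  The cycles of a previously unused colour have the same form, with $P$ a single vertex.

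If $O=0$, every cycle contains $q$ edges of $\Cay(T,U \cap H)$, and $|U \cap H| \le q/2$.  Giving these edges weight $1/q$ and the others weight $0$ proves (i).

\emph{Step 3: Lengthening the cycles.}
Suppose $O \neq 0$ and set $N_0 = O \cap \ker\psi$.  Then $H/N_0$ is cyclic of order $qp$, and is generated by the image of any element of $U \cap H$.  Select one coset from each inverse pair of generators of $H/N_0$, and let $A_0$ be the set of elements of $U$ in the selected cosets.

We will descend through subgroups $N \le N_0$.  At each stage we have an $N$-invariant $2$-factorization, which we regard as a $2$-factorization of the quotient multigraph $\Cay(T,U)/N$; here distinct generators give distinct, possibly parallel, edges.  We also have a subset $A \subseteq A_0$.  Its nonempty intersections with the cosets of $N$ are called \defbold{classes}, and each class $\Lambda$ has a weight $\omega(\Lambda) \ge 0$.  We maintain the following conditions.
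\begin{enumerate}[(1)]
\item Each monochromatic cycle $C$ of the quotient is directed so that for all $t \in A$, it crosses its $t$-edges in the direction $+t$.
\item For each class $\Lambda$, the cycle $C$ contains $t$-edges for at most one $t \in \Lambda$.  Their number $r_\Lambda(C)$ is either $0$ or at least $5$, and it is divisible by $3$ if $|N|$ is.
\item We have $\sum_\Lambda r_\Lambda(C)\omega(\Lambda) \ge 1$ for every $C$.
\item The classes within any coset of $N_0$ have total weight at most $1/(qp)$.
\end{enumerate}
These hold for $N = N_0$ and $A = A_0$ with all weights $1/(qp)$, since every cycle has $qp$ edges from a single $t \in A_0$.  For (2), note that if $3$ divides $|N_0|$ then $p=3$.

Suppose $N \neq 0$.  Let $\ell$ be the smallest prime divisor of $|N|$ and let $N' \le N$ have index $\ell$.  The \defbold{voltage} of a cycle is the sum of the generators along it, taken in $N/N'$.  A cycle of nonzero voltage is covered in $\Cay(T,U)/N'$ by a single cycle $\ell$ times as long, while a cycle of zero voltage is covered by $\ell$ copies of itself (see \cite{GT}).

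Each class $\Lambda$ splits into at most $\ell$ subclasses modulo $N'$; let $\Lambda_1$ be a largest one.  We divide $\Lambda$ into \defbold{packets}, each containing at most one element of any subclass, according to two cases.
\begin{enumerate}[(I)]
\item If $\ell=3$ or $|\Lambda_1| \ge |\Lambda|/2$, take $|\Lambda_1|$ packets, each containing an element of $\Lambda_1$.  They have size at most $3$ if $\ell=3$, and at most $2$ otherwise.
\item Otherwise take $\lfloor |\Lambda|/2 \rfloor$ packets, each of size $2$ or $3$.
\end{enumerate}
In both cases the packets are obtained by listing $\Lambda$ one subclass at a time and dealing out the elements cyclically.

Consider a packet $\{t_1,\dots,t_j\}$ with $j \ge 2$, where $t_1 \in \Lambda_1$ in case (I).  For each $x \in T/N$, the edges leaving $x$ by $t_1,\dots,t_j$ are parallel and lie on $j$ different cycles, and we may redistribute them among those cycles.  For each generator in the packet, the cycles define a partition of $T/N$, according to which cycle leaves a given point by that generator.  Apply Lemma~\ref{lem:distribute} to these partitions, with the values $t_1-t_1,\dots,t_j-t_1$ in $N/N'$.  By (1), we can thereby make the voltage of every cycle involved nonzero, and no other cycle is affected.  Treating the packets of all classes in turn, we end with nonzero voltage on every cycle that is involved in some packet of size at least $2$.

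Now pass to $N'$.  In case (I), keep only $\Lambda_1$ in $A$ and give it weight $\omega(\Lambda)$.  A cycle that had $r$ edges from $\Lambda$ is covered by cycles with at least $r$ edges from $\Lambda_1$.  This is clear for a packet of size $1$.  For the others it follows from Lemma~\ref{lem:distribute}(ii) and (2): we have $\ell(\lfloor r/2 \rfloor-1) \ge r$ if $\ell,r \ge 5$, or if $\ell=3$ and $r \ge 6$ is a multiple of $3$, and in the latter situation also $3\lfloor r/3 \rfloor = r$.

In case (II), keep every subclass and give each the weight $\omega(\Lambda)/\ell$.  All cycles involved have nonzero voltage, so their contributions to (3) are unchanged, and their numbers of edges from each subclass are multiples of $\ell \ge 5$.

In both cases the first assertion of (2) persists, since a packet meets each subclass at most once.  If $3$ divides $|N'|$ then $\ell=3$, so the divisibility condition also persists.  Hence (1)--(4) hold for $N'$.

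When $N=0$, give each $t$-edge with $t \in A$ the weight $\omega(\{t\})$, and all other edges weight $0$.  By (3) every cycle has weight at least $1$.  For $c \neq 0$, exactly $q/2$ generators of $H/N_0$ are sent to $c$ by $\psi$.  So by (4) the edges in (ii) have total weight at most $(q/2)/(qp) = 1/(2p)$.  For $c=0$ there are no such edges.
\end{proof}

\subsection{Cutting the cycles}

\begin{prop}\label{prop:bipartite}
If $X \subseteq T$ is an even set such that $\Cay(T,X)$ is bipartite, then $X$ is strongly supple.
\end{prop}

\begin{proof}
We use induction on $n = |T|$, and may assume that $T = \grp{X} \neq 0$.  There is then a homomorphism $\chi: T \to \bZ/2\bZ$ equal to $1$ on $X$.

Suppose first that $T$ is a $2$-group, and apply Proposition~\ref{prop:factor} with $U=X$.  By Corollary~\ref{cor:ABM} there is a matching $R$ consisting of one edge from each cycle; comparing weights gives $|R| \le n/4$.  Moving $R$ to an extra colour gives a colouring $c$ of $X$.  For any edge $e$, moving $R \cup \{e\}$ instead gives a colouring $c_e$.  Take the chain that runs through all the $c_e$, with $c$ inserted before each.

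Consider a colour $i$ of the $2$-factorization.  Its cycles have length at least $4$, and a given cycle is cut at no more than three edges in two consecutive terms together.  Thus all the paths arising from a given cycle are equivalent.  Every vertex is an end of an $i$-path in some $c_e$, so the chain is connected in colour $i$.  In the extra colour, any edge joining two interior vertices itself has that colour, so all the paths in each term are equivalent; and consecutive terms share the edges of $R$.  So the chain is connected, and Lemma~\ref{lem:many} applies.

Now suppose that $T$ is not a $2$-group, and choose $p$ and $\psi$ as in Proposition~\ref{prop:factor}.  Call the cosets of $\ker\psi$ \defbold{layers}.  Choose $s \in X \sm \ker\psi$, and set
\[
X_0 = X \cap \ker\psi; \qquad U = X \sm (X_0 \cup \{\pm s\}).
\]
Both sets are even, since every involution lies in $\ker\psi$.  By induction $X_0$ has a connected chain on $\ker\psi$.  Lift it along $s$, with residual matching $W$.  Apply Proposition~\ref{prop:factor} to $U$.

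\emph{Claim: For each edge $e$ of $\Cay(T,U)$ there is a set $R_e$, consisting of one edge from each monochromatic cycle, such that $W \cup R_e \cup \{e\}$ is a linear forest and $R_e \cup \{e\}$ is a matching.}

Call an edge of $\Cay(T,U)$ \defbold{critical} if it joins the two layers covered by $W$.  A critical edge meets two edges of $W$.  Order $W$ linearly, in such a way that if $e$ is critical then the two edges meeting it come first.  Introduce a new point for each edge of $W$, and enlarge each critical edge by the new point of the later of the two edges of $W$ that it meets.  Vertices have load at most $(p-1)/(2p)$ and new points have load at most $1/p$, so Corollary~\ref{cor:ABM} applies to the cycles.

We exclude every edge meeting $e$.  If $e$ is critical, we also exclude the edge, if any, that forms a $4$-cycle with $e$ and two edges of $W$.  The excluded weight is at most $(p-1)/p+1/(2p) < 1$.  Let $R_e$ be the resulting set of representatives, so $R_e \cup \{e\}$ is a matching.  A cycle in $W \cup R_e \cup \{e\}$ would alternate between $W$ and critical edges.  The two critical edges at its latest edge of $W$ share a new point, so one of them is $e$.  The cycle then contains only the first two edges of $W$, and so it uses an excluded edge.  This proves the claim.

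Fix $R$ to be one of the sets $R_e$, or $R = \emptyset$ if $U = \emptyset$.  The lifted colours, the colours of the $2$-factorization with $R$ removed, and the extra colour $W \cup R$ make up $|X|/2+1$ linear forests.  Form a chain by first running through the lifted chain.  Then let the extra colour run through all the sets $W \cup R_e \cup \{e\}$, returning to $W \cup R$ in between.

This chain is connected in the lifted colours by Lemma~\ref{lem:lift}, and in the colours of the $2$-factorization by the argument used for $2$-groups.  For the extra colour, fix a term of the chain and write $x \approx y$ if the paths containing $x$ and $y$ are equivalent.  Every vertex not covered by $W$ is an end, so it satisfies $x \approx x+g$ for all $g \in X$.  Every $s$-edge either has such an endpoint or belongs to $W$, so $x \approx x+s$ for all $x$.  Translating by multiples of $s$, we deduce that $x \approx x+g$ for all $x \in T$ and $g \in X$.  As consecutive terms share $W$, the chain is connected.

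Finally, comparing weights gives
\[
|W \cup R| \le \frac{n}{p}+\frac{(p-1)n}{4p} \le \frac{n}{2}.
\]
Lemma~\ref{lem:many} applies unless $p=3$ and $|R| = n/6$.  In that case, let $V$ and $V'$ be the sets of tails and heads of $W \cup R$ in some orientation, each of size $n/2$.  It suffices to show that for each $d \in T$, either $V$ meets $V+d$ or $V'$ meets $V'+d$.  If not, then translation by $d$ sends each of $V$ and $V'$ to its complement.  As there are three layers, each set then has exactly $n/6$ points in every layer.  So a layer covered by $W$ contains $n/3$ ends, and hence meets no edge of $R$.  But every edge of $R$ meets such a layer, and $R \neq \emptyset$, a contradiction.
\end{proof}

\section{Splitting an even set}\label{sec:split}

The aim of this section is the following.

\begin{thm}\label{thm:split}
Every even set in a finite abelian group is the disjoint union of a supple set and a strongly supple set.
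\end{thm}

The proof is by induction.  The two parts found in a subgroup of prime index are lifted and combined into one, leaving the second part available for the remaining generators.  In even order these generators are handled by Proposition~\ref{prop:bipartite}.  In odd order we need two lemmas.

\subsection{Groups of odd order}

\begin{lem}\label{lem:odd_piece}
Let $n = |T|$ be odd.  Let $B,D \subseteq T \sm \{0\}$ be such that $B,-B,D,-D$ are pairwise disjoint and $|B| \le (n-5)/2$.  Suppose that $B$ is a disjoint union of minimal generating sets of $T$, that $D$ is a minimal generating set of $\grp{D}$, and that $|\grp{D}| \ge 15|D|$.  Then $\pm(B \cup D)$ is strongly supple.
\end{lem}

\begin{proof}
Write $z = |B|$ and $\mu = n-4 > 0$, and fix $x,y \in T$; we may assume $x \neq y$.  By Theorem~\ref{thm:Liu}, the Cayley graph has a $2$-factorization in which $z$ colours are Hamilton cycles, and each of the other $|D|$ colours has one cycle on each coset of $\grp{D}$.  We will choose an edge from each cycle so as to form a linear forest $L$ in which $x$ and $y$ are isolated.

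Since $|\grp{D}| > 4|D|$, we can greedily choose edges from the cycles of the second kind to form a matching that avoids $x$ and $y$.  This matching has at most $n/15$ edges.  It has fewer than $\mu/4$ edges, because $n \ge 15$ if $D \neq \emptyset$.

Now treat the Hamilton cycles in turn.  If the current forest has $e$ edges and $c$ nontrivial components, it has $e-c$ interior vertices.  We maintain the inequality
\[
c \ge \min\{e,\ \mu/4,\ 3\mu/4-e\}.
\]
Before each step we have $e \le n/15+z-1 < 7\mu/12$.  Let $C$ be the next cycle.

If $e < \mu/4$, then $c=e$ and $2e+2 < n/2$.  So $C$ has an edge avoiding $x$, $y$ and all chosen edges.  Adding it increases $c$.

If $\mu/4 \le e < \mu/2$, there are $n-2-e-c$ isolated vertices other than $x$ and $y$, and this number exceeds $e-c+2$.  So the successor on $C$ of one of them is neither interior nor in $\{x,y\}$.  Adding the edge between them does not decrease $c$.

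If $e \ge \mu/2$, then the number of edges of $C$ that meet $x$, $y$ or an interior vertex, or that would close a cycle, is at most
\[
4+2(e-c)+c \le 4+3e-3\mu/4 < n.
\]
Adding any other edge decreases $c$ by at most $1$.  This completes the construction of $L$.

Making $L$ the extra colour gives a colouring in which $x$ and $y$ are tails of that colour in every orientation.  It remains to check that this colouring alone is a connected chain.  Each Hamilton cycle has become a single path.  Each colour of the second kind has one path on each coset of $\grp{D}$, and an end of that path has neighbours in all adjacent cosets.

As for $L$, if $z=0$ then every vertex is an end.  If $z>0$, the number of interior vertices is at most $\max\{0,\ e-\mu/4,\ 2e-3\mu/4\}$ for the final value of $e$.  This is less than $z$, since $e-z < \mu/4$ and $z+2n/15 < 3\mu/4$.  Given adjacent vertices $u$ and $v$, there is therefore $h \in \pm B$ such that both $u+h$ and $v+h$ are ends.  The paths containing $u$, $u+h$, $v+h$ and $v$ are then equivalent.
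\end{proof}

\begin{lem}\label{lem:odd_partition}
Let $T \neq 0$ have odd order and let $A \subseteq T \sm \{0\}$ generate $T$.  Then there is a subgroup $H$ of prime index such that either $|A \sm H| = 1$, or there is a partition
\[
A = A_0 \sqcup \{s_1,s_2\} \sqcup B \sqcup D,
\]
where $A_0 \subseteq H$, $s_1$ and $s_2$ are distinct elements outside $H$, $B$ is a disjoint union of minimal generating sets of $T$, $D$ is a minimal generating set of $\grp{D}$, and $|\grp{D}| \ge 15|D|$.
\end{lem}

\begin{proof}
Take a maximal family $B_1,\dots,B_q$ of disjoint minimal generating sets of $T$ within $A$.  The set $R$ of remaining elements generates a proper subgroup.  Let $H_0$ be maximal among the proper subgroups generated by $R$ and a subset of $B_1$, so that $T/H_0$ is cyclic.  Let $H \ge H_0$ have prime index $p$ in $T$.

We release the elements of $B_1 \sm H$ from the family in batches.  Write $R = \{r_1,\dots,r_m\}$ and $K_j = \grp{B_1 \cap H,r_1,\dots,r_j}$.  Set $E_0 = B_1 \sm H$, which is minimal subject to $K_0+\grp{E_0} = T$.  For $1 \le j \le m$ choose $E_j \subseteq E_{j-1}$ minimal subject to $K_j+\grp{E_j} = T$, and set $E_{m+1} = \emptyset$.  The $j$th \defbold{batch} is $E_{j-1} \sm E_j$.  Its image is a minimal generating set of $T/(K_{j-1}+\grp{E_j})$.  This group is cyclic: it is generated by $r_j$ if $j \le m$, and it is a quotient of $T/H_0$ if $j = m+1$.

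For $j \le m$, the set $E_j$ extends to a minimal generating set of $T$ by elements of $(B_1 \cap H) \cup \{r_1,\dots,r_j\}$.  Replacing $B_1$ by this set, or discarding $B_1$ if $j = m+1$, gives a family in which the uncovered elements of $A \sm H$ are exactly those of the first $j$ batches.

If $|B_1 \sm H| = 1$ and $q=1$, then $|A \sm H| = 1$ and we are done.  If $|B_1 \sm H| = 1$ and $q \ge 2$, discard $B_1$ and continue the process with $B_2$, using $R \cup (B_1 \cap H)$ in place of $R$.  We stop as soon as at least two elements have been released in total.  At most one of them was released before the last batch $E$.

Since $E$ minimally generates a cyclic quotient, each $u \in E$ has a prime $\ell_u$ such that $u$ is the only element of $E$ whose component in the Sylow $\ell_u$-subgroup of that quotient is a generator, this subgroup being nontrivial.  The primes $\ell_u$ are distinct, and the order of $u$ in $T$ is divisible by both $\ell_u$ and $p$.  Choose $s_1,s_2$ among the released elements so as to include the one released before $E$ and the one with $\ell_u = p$, if these exist.  Let $D$ consist of the other released elements.  Then $D$ is contained in a minimal generating set, so it minimally generates $\grp{D}$.  If $D \neq \emptyset$, then $|\grp{D}|$ is divisible by $|D|+1$ distinct odd primes, and so is at least $15|D|$.  Take $B$ to be the union of the current family and $A_0$ to be the rest of $A$.
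\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $S \subseteq T$ be an even set.  We use induction on $|T|$ and may assume $T = \grp{S} \neq 0$.

\emph{Suppose $|T|$ is even.}  There is a surjection $\chi: T \to \bZ/2\bZ$ with $|S \sm \ker\chi|$ even.  Indeed, if $|T/2T| \ge 4$ we can choose $\chi$ to vanish on the sum of the elements of $S$.  Otherwise $T$ has only one involution, which cannot belong to $S$, and the unique surjection will do.

Let $H = \ker\chi$ and write $S \cap H = Y_1 \sqcup Y_2$, with $Y_1$ supple and $Y_2$ strongly supple.  Choose a two-element set $\{s_1,s_2\} \subseteq S \sm H$ consisting of an inverse pair or of two involutions.  The rest of $S \sm H$ is strongly supple by Proposition~\ref{prop:bipartite}.

Set $X = (S \cap H) \cup \{s_1,s_2\}$.  Lifting a connected chain for $Y_1$ along $s_1$, and one for $Y_2$ along $s_2$, colours every edge of $\Cay(T,X)$ with $|X|/2+1$ colours.  The resulting chain is connected by Lemma~\ref{lem:lift}.  Given $x,y \in T$, let $x',y' \in H$ be obtained by subtracting $s_2$ where necessary.  Choose the chain for $Y_2$ and the orientations so that in some term, $x'$ and $y'$ are tails of the same colour.  Then $x$ and $y$ are ends of lifted paths of that colour, and these paths coincide only if $y-x \in \{0,\pm s_2\}$.  So $X$ is supple.

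\emph{Suppose $|T|$ is odd.}  Apply Lemma~\ref{lem:odd_partition} to a set $A$ consisting of one element from each inverse pair in $S$, and let $p = |T:H|$.

If $A \sm H = \{s\}$, write $S \cap H = Y_1 \sqcup Y_2$ by induction.  Lift a connected chain for $Y_2$ along $s$, and use the residual matching as an extra colour.  In that colour every vertex is an end, so with Lemma~\ref{lem:lift} we have a connected chain for $Y_2 \cup \{\pm s\}$.  This set is strongly supple by Lemma~\ref{lem:many}, and $Y_1$ is supple.

Otherwise $\pm(B \cup D)$ is strongly supple by Lemma~\ref{lem:odd_piece}, and we must show that $X = \pm(A_0 \cup \{s_1,s_2\})$ is supple.  Write $\pm A_0 = Y_1 \sqcup Y_2$ by induction and take connected chains for $Y_1$ and $Y_2$.

If $p \ge 5$, lift the chains along $s_1$ and $s_2$ respectively.  Choose the starting cosets so that the two residual matchings cover four different cosets, and use their union as the extra colour.  Every vertex is an end in this colour, and two distinct vertices lie on the same path only if they are adjacent.  So $X$ is supple.

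If $p=3$, we may assume that $s_1+H = s_2+H$; write $H_j = H+js_1$.  Lift the chain for $Y_1$ along $s_2,s_1$, starting at $H_1$, and the chain for $Y_2$ along $s_2,s_2$, starting at $H_2$.  The remaining edges form the paths $h,h+s_1,h+2s_1$ for $h \in H$, which we take as the extra colour.  Every vertex outside $H_1$ is an end in this colour, and each edge within $H_1$ has a translate within $H$ joining the same two paths.  So the chain is connected.  Given $x,y \in T$, we can translate the chain so that neither is interior in the extra colour.  If $x \neq y$, they lie on the same path only if $y-x = \pm 2s_1$.  In that event we exchange the roles of $s_1$ and $s_2$, noting that $2s_1 \neq \pm 2s_2$.  So $X$ is supple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:la}]
A supple set of size $2j$ has a colouring with $j+1$ linear forests.  The upper bounds therefore follow from Theorem~\ref{thm:split} and Proposition~\ref{prop:bipartite}.  A finite $2k$-regular graph has too many edges to be a union of $k$ forests.
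\end{proof}

\section{From sheets to Hamilton decompositions}\label{sec:sheets}

From now on $\Gamma$ and $S$ are as in Theorem~\ref{thm:main}.  Let $T$ be the subgroup generated by the elements of $S$ of finite order.  Then $S \cap T$ is an even set, so by Theorem~\ref{thm:split} we can write $S \cap T = X \sqcup Y$ with $X$ and $Y$ supple.  Let $I$ consist of one element from each inverse pair in $S \sm T$.  Say that $g,h \in I$ are \defbold{parallel} if $\grp{g} \cap \grp{h} \neq 0$.  This is an equivalence relation with at least two classes.  Two elements $a,b \in I$ will be specified in \S\ref{sec:bridges}; set $X_a = X$, $X_b = Y$, and $X_g = \emptyset$ for the other $g \in I$.

\subsection{Tracks and sheets}

For $g \in I$, a \defbold{$g$-track} is a coset of $T+\grp{g}$, with the edges given by $X_g \cup \{\pm g\}$.  Every edge of $\Cay(\Gamma,S)$ belongs to exactly one track.  A bounded neighbourhood of a $g$-track meets only finitely many $h$-tracks if $h$ is parallel to $g$, and meets each $h$-track in a finite set otherwise.

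To colour a $g$-track, choose a base point $o$ in it and an oriented colouring of $X_g$ on $T$, and copy the colouring to each set $o+T+mg$.  Give the edge from $o+x+mg$ to $o+x+(m+1)g$ the colour of the path with head $x$ if $m$ is even, and of the path with tail $x$ if $m$ is odd.  The copies of each path are joined into a double ray, invariant under $2g$, which we call a \defbold{line} of \defbold{direction} $g$.  Its two ends are called positive and negative, according to the sign of $m$.

Colour every track in this way, with one palette for each $g \in I$ and disjoint palettes for different $g$.  The result is a $2$-factorization $\kappa_0$ of $\Cay(\Gamma,S)$, which we call a \defbold{track colouring}.  The word `line' always refers to $\kappa_0$.  A \defbold{modification} is a $2$-factorization that differs from $\kappa_0$ on finitely many edges and has no finite monochromatic cycle.  It \defbold{alters} those edges, and the lines that contain them.

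If a $4$-cycle is coloured alternately with two colours, then \defbold{switching} it exchanges these colours.  Consider its two edges of one colour.  If they lie on different double rays, then switching produces two double rays, each containing a ray from both of the old ones.  If they lie on different components, at least one of which is finite, then switching merges the two components.

\begin{defn}
A \defbold{sheet} is a set of six lines $L,L+h,\dots,L+5h$ of the same colour, where $h \in I$ is not parallel to their direction $g$.  A \defbold{rung} between consecutive lines $L'$ and $L'+h$ of the sheet is a $4$-cycle $x,x+g,x+g+h,x+h$ such that $\{x,x+g\}$ is an edge of $L'$ and the two $h$-edges have the same colour.  Its two $g$-edges are its \defbold{main edges}.  The $h$-edges lie in different tracks, and the lines containing them are its \defbold{partner lines}.
\end{defn}

Suppose that the lines have been partitioned into sheets.

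\begin{defn}
Let $\Sigma$ and $\Sigma'$ be distinct sheets of colour $i$.  A \defbold{link} between them is a modification such that
\begin{enumerate}[(i)]
\item it alters at most five lines of any sheet, and no line of colour $i$ outside $\Sigma \cup \Sigma'$;
\item some component of colour $i$ contains both a ray of a line of $\Sigma$ and a ray of a line of $\Sigma'$.
\end{enumerate}
A \defbold{positive bridge} is a sequence of links between $\Sigma$ and $\Sigma'$ whose altered edges stay within a bounded distance of $\Sigma$ and tend to infinity in the positive direction.  A \defbold{negative bridge} is defined likewise.
\end{defn}

\subsection{The covering argument}

The next proposition adapts the covering lemma of \cite{ELP} to this setting.

\begin{prop}\label{prop:cover}
Suppose that the lines of a track colouring are partitioned into sheets so that the following holds.
\begin{enumerate}[(i)]
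\item Consecutive lines of any sheet have rungs between them arbitrarily far in both directions.
\item For each colour and each sign, the bridges of that sign define a connected graph on the sheets of that colour.
\end{enumerate}
Then $\Cay(\Gamma,S)$ has a Hamilton decomposition.
\end{prop}

\begin{proof}
It suffices to prove the following.

\emph{Claim: Given a modification $\kappa$, a finite set $F \subseteq \Gamma$ and a colour $i$, there is a modification that agrees with $\kappa$ on all edges meeting $F$, and in which $F$ lies in one component of colour $i$.}

Indeed, we can then apply the claim repeatedly, cycling through the colours.  After each step we enlarge $F$ so as to contain a path of the current colour through the previous set $F$, and so as to exhaust $\Gamma$ in the limit.  The colourings converge to a $2$-factorization in which every colour class is connected.

To prove the claim, choose a finite set $\mc{S}_0$ of sheets of colour $i$ that covers $F$, includes every sheet of colour $i$ altered by $\kappa$, and includes at least one unaltered sheet.  By (ii), we can choose finitely many positive bridges forming a connected graph on a set of sheets containing $\mc{S}_0$, and likewise for negative bridges.  Let $\mc{S}$ be the union of these two sets of sheets.  The terms of the chosen bridges alter only finitely many lines whose direction is parallel to that of colour $i$.  Let $\mc{T} \supseteq \mc{S}$ be a finite set of sheets, of any colours, containing all those lines.

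A \defbold{ladder} on one end of a sheet consists of five rungs towards that end, one for each consecutive pair of lines.  We make a sequence of choices.  First choose a ladder on each end of every sheet in $\mc{T}$.  Then choose a link from the first bridge, then new ladders on all these ends, then a link from the second bridge, and so on, finishing with ladders.  Lastly, on each end of every sheet in $\mc{S}$, choose three rungs that pair up its six lines; call these \defbold{caps}.

We take each rung or link so far out that the following conditions hold, where a link is identified with its set of altered edges.
\begin{enumerate}[(1)]
\item It is vertex-disjoint from $F$, from the edges altered by $\kappa$, and from all earlier choices.  On any line of $\mc{T}$ that it meets, it lies beyond all of these.
\item No line outside $\mc{T}$ that shares an edge with it is altered by $\kappa$ or shares an edge with an earlier choice.
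\item If it is a rung, its partner lines are outside $\mc{T}$.
\end{enumerate}
This is possible because any given line is a partner line of only finitely many rungs of a sheet, and any given line outside $\mc{T}$ is altered by only finitely many terms of a chosen bridge.  By (2) and (3), the partner lines of the chosen rungs are all distinct and otherwise untouched.  So switching any of these rungs merely turns pairs of partner lines into pairs of double rays.

Let $\kappa'$ be obtained from $\kappa$ by making the changes prescribed by all the chosen links.  This is a $2$-factorization, but it may have finite cycles.  However, every finite cycle contains a main edge of a ladder.  To see this, cut the lines at the main edges of the ladders.  Each resulting piece, or uncut line, is altered by at most one of $\kappa$ and the links.  A cycle avoiding the main edges would therefore already be a cycle in $\kappa$ or in one of the links, which is impossible.

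For each colour $j$, let $G_j$ consist of the edges of colour $j$ in $\kappa'$ together with all edges of the ladders on sheets of colour $j$.  Each ladder lies in one component of $G_j$.  Successive ladders on the same end of a sheet lie in the same component, since the intervening link leaves one of the six lines unaltered.  The last ladder meets unaltered rays.  Hence every finite cycle of colour $j$ is joined in $G_j$ to an infinite component.

For $j \neq i$, repeatedly switch a ladder rung of colour $j$ whose main edges lie on different components, at least one of them finite.  Each switch merges two components and leaves $G_j$ unchanged.  The process can therefore continue until no finite cycle of colour $j$ remains.

In $G_i$, each link joins the ladders on the relevant ends of its two sheets.  The ladders on opposite ends of a sheet are also joined if that sheet is unaltered by $\kappa$.  By the choice of $\mc{S}$, all ladders on sheets of $\mc{S}$ are thus connected to one another, by paths that stop short of the caps.  Now switch the caps.  The vertices of the lines of $\mc{S}$ between the caps form a finite set containing $F$, and this set is a union of cycles of colour $i$, each containing a main edge of a ladder.  Switching ladder rungs as before merges these cycles into one.  Finally, switch one cap back, which merges this cycle with a double ray.  No finite cycle remains, and the claim is proved.
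\end{proof}

\section{Construction of the bridges}\label{sec:bridges}

It remains to find a track colouring that satisfies the hypotheses of Proposition~\ref{prop:cover}.  All our constructions can be carried out towards either end of a sheet, so we say simply `bridge' for a bridge of a fixed sign.

\subsection{At least three generators of infinite order}

In this case we only need one colouring of each of $X$ and $Y$.

\begin{prop}\label{prop:three}
If $|I| \ge 3$, then $\Cay(\Gamma,S)$ has a Hamilton decomposition.
\end{prop}

\begin{proof}
Choose $f \in I$ in a smallest parallel class, and distinct $a,b \in I$ outside that class.  Let $\Gamma_f$ be generated by the elements of $I$ parallel to $f$.  For $h$ parallel to $f$, say that a track $\rho$ is \defbold{$h$-plain} if translation by $h$ from $\rho$ to $\rho+h$ preserves colours.  This is automatic except for $a$-tracks and $b$-tracks.

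For each $g \in I$ not parallel to $f$, partition the $g$-tracks into \defbold{strips} $\{\rho,\rho+f,\dots,\rho+5f\}$.  We colour the $g$-tracks so that the following holds.
\begin{enumerate}[(1)]
\item The first five tracks of each strip are $f$-plain.
\item For every $\rho$ and every $h \in I$ parallel to $f$, the track $\rho+mh$ is $h$-plain for infinitely many $m$ of each sign.
\item The pairs $\{\rho,\rho+h\}$ with $\rho$ being $h$-plain connect each $\Gamma_f$-orbit of $g$-tracks.
\end{enumerate}
To do so, form a multigraph on the $g$-tracks with an edge from $\rho$ to $\rho+h$ for each $h \in I$ parallel to $f$, and select the five $f$-edges within each strip.  Condition (2) amounts to countably many requirements, each of which can be met by selecting an edge between two distinct strips not used for an earlier requirement.  The selected edges form a forest.  Extend it to a maximal forest and transport one colouring along each tree.

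\emph{Lines of direction $g$ parallel to $f$.}  These lines are the cosets of $\grp{g}$.  Partition them into sheets $L,L+a,\dots,L+5a$.  For any $s \in S \sm \{\pm g\}$ and any such line $L$, by (2) there are points $x \in L$ arbitrarily far in both directions such that the edges $\{x,x+s\}$ and $\{x+g,x+g+s\}$ have the same colour.  Taking $s=a$ gives the rungs.

If $L$ and $L+s$ lie in different sheets, switch the $4$-cycle on these two edges.  Either they lie on different lines, or they lie on the same coset of $\grp{s}$, which is itself a line, and point the same way along it.  In the second case the switch only reverses a segment of that line.  In both cases we obtain a link.  As $S$ generates $\Gamma$, the resulting bridges connect all sheets of this colour.

\emph{Lines of direction $g$ not parallel to $f$.}  The sheets are the sets $L,L+f,\dots,L+5f$ with $L$ in the first track of a strip.  All $f$-edges have the same colour, so rungs exist as required.  Fix a colour $i$ of direction $g$, and call two lines of that colour equivalent if their sheets are equal or connected by bridges.  If $L$ lies in an $h$-plain track, then $L$ is equivalent to $L+h$, by switching $4$-cycles made of $g$-edges and $h$-edges.  By (3), it now suffices to show that all lines of colour $i$ in the first track of a strip are equivalent, and that any two $\Gamma_f$-orbits of $g$-tracks joined by an edge contain a pair of equivalent lines.

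Both follow from one construction.  Let $uv$ be an edge joining distinct lines $L$ and $L'$ of colour $i$, which lie in the same track or in different $\Gamma_f$-orbits of tracks.  Suppose that the tracks containing $L$, $L'$ and the edge $uv$ are $f$-plain.  Choose edges $uu'$ of $L$ and $vv'$ of $L'$.  Switch the $4$-cycle formed by $uu'$, its translate by $f$ and two $f$-edges, and do the same for $vv'$.  This uses four distinct lines of colour $i$ and four distinct lines of direction $f$.  The edges $\{u,u+f\}$ and $\{v,v+f\}$ now have colour $i$, and we switch the $4$-cycle that they form with $uv$ and $uv+f$.  These last two edges lie on distinct lines, since the direction of their tracks is not parallel to $f$.  The result is a link.

Now consider translates of $uv$ by $2mg+tf$, as $m$ tends to infinity with the required sign.  For each $m$, each of the three tracks fails to be $f$-plain for at most one value of $t \in \{0,\dots,5\}$.  So some value of $t$ works for infinitely many $m$, and yields a bridge.  If $L$ and $L'$ lie in the first track of a strip, this bridge joins the sheets of $L$ and $L'$; as the edges given by $S \cap T$ and $\pm g$ connect the vertices of a track, the first assertion follows.  If they lie in different orbits, the bridge joins sheets of those orbits, giving the second assertion.  Proposition~\ref{prop:cover} now applies.
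\end{proof}

\subsection{Two generators of infinite order}

Here no generator need have all its edges in one colour, and we use suppleness instead.

\begin{prop}\label{prop:two}
If $I = \{a,b\}$, then $\Cay(\Gamma,S)$ has a Hamilton decomposition.
\end{prop}

\begin{proof}
We have $\Gamma = T \times \bZ^2$; write $(x,m,n)$ for $x+ma+nb$.  The $a$-tracks are the \defbold{rows}, indexed by $n$, and the $b$-tracks are the \defbold{columns}, indexed by $m$.  We take base points $(0,0,n)$ and $(0,m,0)$ respectively.

Choose a spanning tree of the graph that $Y$ defines on $T/\grp{X}$.  Choose coset representatives so that those adjacent in the tree differ by an element of $Y$.  We extend colourings of $X$ from $\grp{X}$ to $T$ by translating by these representatives.

For each pair of elements of $\grp{X}$, take a connected chain witnessing that $X$ is supple.  Replace each of its terms by two consecutive copies with mutually reverse orientations.  Concatenate these chains into a doubly infinite sequence, in which each occurs infinitely often in both directions.  We relabel the colours of successive chains so that at every junction, each colour has a common edge, a common head or a common tail in the two adjacent colourings.  To see that this is possible, associate with each vertex its incident edges and two further items, coloured by the paths of which it is the head and the tail.  In any oriented colouring, every colour appears on exactly two items at each vertex.  Two oriented colourings thus define a regular bipartite multigraph between their palettes, and a perfect matching gives the relabelling.

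Divide the rows into \defbold{strips} of six consecutive rows, and colour successive strips by successive terms of the sequence.  Colour the columns in the same way, with $X$ and $Y$ exchanged.  For each strip and each path $P$ of its colouring, the six lines arising from $P$ form a sheet.

Write $\square(x,m,n)$ for the $4$-cycle on $\{x\} \times \{m,m+1\} \times \{n,n+1\}$.  If both of its rows lie in one strip and both of its columns lie in one strip, it is alternately coloured.  This gives hypothesis (i) of Proposition~\ref{prop:cover}.

By symmetry, it remains to verify hypothesis (ii) for a colour $i$ of the rows.  Let $P$ be an $i$-path and let $P+y$ be its copy on a coset adjacent in the tree, where $y \in Y$.  Their sheets are linked by switching a $4$-cycle made of two $a$-edges and two $y$-edges, within one strip of columns.  In view of Definition~\ref{def:chain} and the choice of labels, it is now enough to construct bridges between the sheets of two $i$-paths $P$ and $P'$ in the following situations.
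\begin{enumerate}[(A)]
\item They belong to consecutive strips and have a common head, tail or edge.
\item They are distinct paths of the same strip, and an end $u$ of $P$ is adjacent in $\Cay(T,X)$ to a vertex $v$ of $P'$.
\end{enumerate}

\emph{Preparation.}
Fix rows $n$ and $n+1$, such that rows $n-1,n$ lie in one strip and rows $n+1,n+2$ lie in one strip.  For a path of a column colouring, call an end \defbold{inner} if the corresponding line passes from row $n$ to row $n+1$ at that end.  Call the opposite end \defbold{outer}.

Let $vv'$ be an edge of $\Cay(T,X)$ that has colour $i$ in both rows $n$ and $n+1$.  Since $Y$ is supple and $v'-v \notin Y \cup \{0\}$, there are strips of columns, arbitrarily far in both directions, in which $v$ is the inner end of a path $Q$ and $v'$ is an end of a different path $Q'$ of the same colour $\gamma$.  (If $v$ and $v'$ lie in different cosets of $\grp{Y}$, apply the definition to the corresponding points of $\grp{Y}$; the two paths are then automatically distinct.)  In such a strip we can choose consecutive columns $m-1,m,m+1$, with $m$ of either parity.

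If $v'$ is the inner end of $Q'$, then the $4$-cycle on $\{v,v'\} \times \{m\} \times \{n,n+1\}$ is coloured alternately $i$ and $\gamma$, and its edges lie on four distinct lines.  We call switching it the \defbold{direct move}.

Otherwise $v'$ is the outer end of $Q'$, and we use the following \defbold{detour}.  Switch $\square(v',m,n-1)$ and $\square(v',m,n+1)$.  The $8$-cycle
\begin{gather*}
(v,m,n),\ (v,m,n+1),\ (v',m,n+1),\ (v',m+1,n+1),\\
(v,m+1,n+1),\ (v,m+1,n),\ (v',m+1,n),\ (v',m,n)
\end{gather*}
is then coloured alternately $\gamma$ and $i$, and we exchange its colours.

The effect of the detour on the column colours is as follows.  The lines of $Q'$ in columns $m$ and $m+1$ are joined to each other below row $n$ and above row $n+1$, giving two double rays.  In each of these two columns, the line of $Q$ has its edge at $v$ between rows $n$ and $n+1$ replaced by a finite path through two copies of $Q'$.  No other column line changes.  So there is no finite cycle in a column colour.  This remains true if we also switch, for any collection of distinct points $z \neq v'$, one of $\square(z,m,n-1)$ and $\square(z,m,n+1)$.  Indeed such a switch involves the two double rays arising from the path with outer end $z$, and these pairs are disjoint for different $z$.

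\emph{Situation (A).}
Let $P$ belong to the strip ending at row $n$, and $P'$ to the strip starting at row $n+1$.  If they have a common head or tail $z$, then switching $\square(z,m,n)$ is a link, for any $m$ of the correct parity with $m$ and $m+1$ in one strip.  So assume they do not, and let $vv'$ be a common edge.  Choose columns as in the preparation.  If the direct move is available, it is a link.

Otherwise, let $z$ and $z'$ be the ends of $P$ and $P'$ at which their lines pass from column $m$ to column $m+1$; by assumption $z \neq z'$.  Perform the detour, and also switch $\square(z,m,n-1)$ if $z \neq v'$, and $\square(z',m,n+1)$ if $z' \neq v'$.  Thus both of these $4$-cycles are switched in every case.

The column colours have no finite cycle, as shown above.  A row line of colour other than $i$ takes part in at most one switch.  In colour $i$, consider the state after all the switches but before the exchange on the $8$-cycle.  The four copies of $vv'$ on the $8$-cycle lie on four distinct double rays, two formed from each sheet.  The exchange cuts these into eight rays and joins the rays in pairs.  The two pairs joined at $v$ each consist of one ray from either sheet.  So we have a link.

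\emph{Situation (B).}
Take rows $n-1,\dots,n+2$ within the strip.  Choose the parity of $m$ so that the lines of $P$ pass from column $m-1$ to column $m$ at $u$.  We first arrange that the edge $e$ from $(v,m,n)$ to $(v,m,n+1)$ has colour $i$ and lies on a double ray formed from the sheet of $P'$.

If $v$ is an end of $P'$, take columns $m-1,m,m+1$ in any one strip.  At least one of $\square(v,m-1,n)$ and $\square(v,m,n)$ has $a$-edges of colour $i$, and we switch one that does.

If $v$ is interior, let $z$ be the end of $P'$ at which its lines pass from column $m$ to column $m+1$.  Let $v'$ be the neighbour of $v$ in $P'$ on the side away from $z$, and choose columns as in the preparation.  Use the direct move if it is available.  Otherwise perform the detour and also switch $\square(z,m,n+1)$.  The lines of $P'$ in rows $n$ and $n+1$ now pass straight from column $m$ to column $m+1$ at $v'$.  The two segments that they omit are joined at $v$ and inserted into the line in row $n+2$, which therefore contains $e$.  In each case no finite cycle arises.

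Next switch $\square(u,m-1,n)$.  Its $a$-edges lie on unaltered lines of $P$, and its $b$-edge in column $m-1$ lies on an unaltered line, so again no finite cycle arises.  The edge from $(u,m,n)$ to $(u,m,n+1)$ now has colour $i$ and lies on a double ray formed from the sheet of $P$.

Finally, switch the $4$-cycle on $\{u,v\} \times \{m\} \times \{n,n+1\}$.  Its edges of colour $i$ lie on distinct double rays.  The two copies of $uv$ have a row colour $j \neq i$, and they also lie on distinct double rays, because no edge between rows $n$ and $n+1$ has yet been given colour $j$.  The result is a link.

These links alter at most four lines of any sheet, and they can be placed arbitrarily far in either direction along the same rows.  Hence they form the required bridges, and Proposition~\ref{prop:cover} applies.
\end{proof}

Since $\Gamma$ has torsion-free rank at least $2$, we have $|I| \ge 2$.  Theorem~\ref{thm:main} therefore follows from Propositions~\ref{prop:three} and~\ref{prop:two}.

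\end{document}
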